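# Church–Rosser, optimal productivity bounds and exact expressive power in the linear infinitary λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago proved that the fragment $\ell\Lambda_\infty^{4S}$ of his linear infinitary λ-calculus is confluent and productive, and left its expressive power open. We strengthen both theorems and solve the open problem for stream functions. Guardedness alone implies confluence, and even the Church–Rosser property for infinitary conversion. In a fragment strictly larger than $\ell\Lambda_\infty^{4S}$, every reduction from a finite term has at most $\mathrm{tow}(n+O(1))$ steps at depth at most $n$, and this is optimal. The stream functions representable in either fragment are exactly the causal functions whose $n$-th output letter is computable in time $\mathrm{tow}(n+O(1))$.

## 1. Introduction

Write $\mathrm{tow}(0)=1$ and $\mathrm{tow}(j+1)=2^{\mathrm{tow}(j)}$.

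### Previous results

Dal Lago [1] introduced an untyped infinitary calculus $\ell\Lambda_\infty$ with inductive boxes ${\downarrow}M$ and coinductive boxes ${\uparrow}M$. It is not confluent. Its fragment $\ell\Lambda_\infty^{4S}$ restricts inductive boxes as in soft linear logic [2] and requires coinductive variables to be guarded. The main result of [1] is that this fragment is confluent and that each of its terms has a possibly infinite normal form.

The normalisation proof bounds the work at one depth by a weight of the current term. It does not control how the weights at greater depths grow, so it gives no bound on the cost of reaching depth $n$.

On expressive power, [1, §4.3] observes that pointwise polynomial-time maps on streams of words are expressible and that every representable stream function is causal. It leaves open the exact class, and whether one can go substantially beyond pointwise polynomial time.

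I know of no later improvement of these results. The closest work is the following.

- General infinitary confluence theorems hold modulo the identification of hypercollapsing or meaningless subterms [3, 4, 5].
- Type systems based on the *later* modality guarantee productivity [6, 7].
- Cerda and Dal Lago [8] characterise productive pure λ-terms by tropical intersection types. They leave aside both reduction counts and the class of definable stream functions.
- Berardi et al. [9] obtain strong convergence for a typed infinitary calculus with a global trace condition.

### What is new

1. **Confluence without the soft discipline (Theorem 1).** All guarded terms are confluent, with no identification of subterms. This class contains a copy of the whole untyped λ-calculus. We prove more: infinitary conversion coincides with joinability.
2. **Optimal quantitative productivity (Theorem 2).** For a class strictly containing $\ell\Lambda_\infty^{4S}$, we bound the number of steps at depth at most $n$ under every strategy. The bound is a tower whose height is optimal up to an additive constant.
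3. **Exact expressive power (Theorem 3).** We determine the definable functions on streams of letters and on streams of words.

## 2. Definitions and statements

### 2.1 The calculus

A *term* is a finite or infinite tree generated by
$$M::=x\mid MM\mid\lambda x.M\mid\lambda{\downarrow}x.M\mid\lambda{\uparrow}x.M\mid{\downarrow}M\mid{\uparrow}M$$
in which every infinite branch contains infinitely many $\uparrow$-boxes. Terms are taken up to renaming of bound variables, and substitution $M\{N/x\}$ avoids capture. Boxes bind more tightly than application. The reduction rules are
$$(\lambda x.P)\,Q\to P\{Q/x\},\quad(\lambda{\downarrow}x.P)\,{\downarrow}Q\to P\{Q/x\},\quad(\lambda{\uparrow}x.P)\,{\uparrow}Q\to P\{Q/x\}.$$

The *depth* of a node is the number of $\uparrow$-boxes strictly above it. By König's lemma, each depth has finitely many nodes. A step at depth $k$ is written $\to_k$. The *height* $\mathrm{ht}(M)$ of a finite term is the number of nodes on a longest branch.

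For a relation $R$, let $\widehat R$ be the least relation that

- contains all pairs $(x,x)$,
- is compatible with application, the three abstractions and $\downarrow$, and
- contains $({\uparrow}M,{\uparrow}N)$ whenever $M\,R\,N$.

Thus $M\,\widehat R\,N$ says that the depth-0 parts agree and that the contents of corresponding outermost $\uparrow$-boxes are related by $R$. Relations are composed from left to right. *Infinitary reduction* [1] is the greatest relation $\Rightarrow$ with
$${\Rightarrow}\subseteq{\to^*}\cdot\widehat{\Rightarrow}.$$

An occurrence of a variable in $M$ is *unboxed* if it lies in no box of $M$. It is *present* if it lies in no $\uparrow$-box of $M$, and *future* otherwise. A term is:

- **linear** if, in each subterm $\lambda x.M$, the variable $x$ occurs exactly once in $M$, unboxed;
- **guarded** if, in each subterm $\lambda{\uparrow}x.M$, all occurrences of $x$ in $M$ are future;
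- **soft** if it is linear and guarded, and each subterm $\lambda{\downarrow}x.M$ satisfies one of
  - (S1) every occurrence of $x$ in $M$ is unboxed or future,
  - (S2) $x$ occurs exactly once in $M$, inside exactly one box, which is a $\downarrow$-box;
- **4S** if it is soft and no future occurrences are used in (S1).

A soft term has *rank at most* $D$, where $D\ge1$, if in each subterm $\lambda{\downarrow}x.M$ the variable $x$ has at most $D$ present occurrences in $M$.

The linear terms are the terms of $\ell\Lambda_\infty$, and the 4S terms are those of $\ell\Lambda_\infty^{4S}$. The conditions above restate the formation rules of [1], with free variables left unconstrained.

Both inclusions 4S $\subset$ soft $\subset$ guarded are strict. The coinductive fixed-point combinator of [1],
$$V\,{\downarrow}V\qquad\text{with}\qquad V=\lambda{\downarrow}x.\lambda{\downarrow}y.\,y\,{\uparrow}(x\,{\downarrow}x\,{\downarrow}y),$$
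is soft but not 4S. Girard's translation of any finite λ-term, using $\downarrow$-boxes, is linear and guarded, but in general not soft.

Following Endrullis et al. [10], define *infinitary conversion* $\approx$ as the greatest fixed point of
$$\Phi(R)=({\to_0}\cup{\leftarrow_0}\cup\widehat R)^*,$$
where all relations are on guarded terms. It allows infinitely many forward and backward steps.

**Theorem 1.** *Guarded terms $M,N$ satisfy $M\approx N$ if and only if $M\Rightarrow L$ and $N\Rightarrow L$ for some $L$. In particular, $\Rightarrow$ is confluent on the guarded terms of $\ell\Lambda_\infty$.*

Guardedness cannot be dropped, since confluence fails in $\ell\Lambda_\infty$ [1, §2.3].

**Theorem 2.** *Let $M$ be a soft term, finite or infinite.*

*(a) Let $M|_n$ be obtained by replacing the content of every $\uparrow$-box at depth $n$ by a reserved variable $\bot$. Suppose $M|_n$ has height at most $h_0$ and rank at most $D$, and put $h_{k+1}=(D+2)^{h_k}$. Then every reduction sequence from $M$ has fewer than $h_{n+1}^2$ steps at depth at most $n$. If $M$ is finite, the number of such steps is at most $\mathrm{tow}(n+d)$, with $d$ depending only on $M$.*

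*(b) There is exactly one normal form $N$ with $M\Rightarrow N$.*

*(c) For every $d$ there is a finite 4S term such that, for all large $n$, every finite reduction from it to a term with no redex at depth at most $n$ has at least $\mathrm{tow}(n+d)$ steps at depth at most $n$.*

### 2.2 Streams

Given a finite list of constructors $g_1,\dots,g_r$, use the Scott encoding
$$g_i\langle X_1,\dots,X_m\rangle=\lambda{\downarrow}y_1\dots\lambda{\downarrow}y_r.\;y_i\,X_1\cdots X_m.$$
For a binary word $u$, let $\overline u$ be the corresponding list over the unary constructors $0,1$ and the nullary constructor $\mathsf{nil}$.

A stream $\alpha=u_0u_1\dots$ has an input encoding $\mathrm{in}(\alpha)$ and an output encoding $\mathrm{out}(\alpha)$. We consider two kinds of streams.

**Letter streams.** The $u_n$ lie in a finite alphabet $\Sigma$. We use the encoding of [1], with constructors $\Sigma\cup\{\varepsilon\}$:
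$$\mathrm{in}(a\alpha)=\mathrm{out}(a\alpha)=a\langle{\uparrow}\mathrm{in}(\alpha)\rangle.$$

**Word streams.** The $u_n$ are binary words. No encoding is fixed in [1] beyond the use of Church-style inputs. For $u=i_1\dots i_m$ put $\underline u=\lambda{\downarrow}x_0.\lambda{\downarrow}x_1.\lambda z.\,x_{i_1}(\cdots(x_{i_m}z))$, and set
$$\mathrm{in}(u\alpha)=\lambda z.\,z\;{\downarrow}\underline u\;{\uparrow}\mathrm{in}(\alpha),\qquad\mathrm{out}(u\alpha)=\lambda z.\,z\;\overline u\;{\uparrow}\mathrm{out}(\alpha).$$
Outputs use Scott lists because reduction cannot increase rank (Lemma 1), and so cannot create long Church words.

All these encodings are 4S normal forms. A *program* is a finite term $P$ with a distinguished free variable $s$. It *defines* $f$ if $P\{\mathrm{in}(\alpha)/s\}\Rightarrow\mathrm{out}(f(\alpha))$ for every $\alpha$.

Put $\ell_n=2$ for letter inputs and $\ell_n=|u_n|+2$ for word inputs. For an integer $c\ge1$, set
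$$T^c_{-1}=1,\qquad T^c_n=\ell_n^{\;c\,T^c_{n-1}}.$$

**Theorem 3.** *Let $f$ map streams of either kind to streams of either kind. The following are equivalent.*

1. *A 4S program defines $f$.*
2. *A soft program defines $f$.*
3. *There are a constant $c$ and a deterministic Turing machine that, for all $\alpha$ and $n$, computes $f(\alpha)_n$ from $u_0,\dots,u_n$ in at most $T^c_n$ steps.*

**Corollary.** *Let $\Sigma,\Gamma$ be finite alphabets. A function $f:\Sigma^\omega\to\Gamma^\omega$ is representable in $\ell\Lambda_\infty^{4S}$, in the sense of [1, §3.5], if and only if some Turing machine computes $f(\alpha)_n$ from the first $n+1$ letters of $\alpha$ in time $\mathrm{tow}(n+O(1))$.*

We use two elementary estimates.

- **(E1)** $(T_n^c)^d\le T_n^{cd}$. This holds because $T_{n-1}^c$ is monotone in $c$.
- **(E2)** If $x_k\ge1$ and $x_{k+1}\le2^{ax_k}$ for an integer $a\ge1$, then $x_k\le\mathrm{tow}(k+O(1))$. Indeed, $y_k=2ax_k$ satisfies $y_{k+1}\le2^{y_k}$.

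## 3. Basic lemmas

Write $M=_nN$ if $M|_n=N|_n$.

**Lemma 1.** *The classes of linear terms, guarded terms, soft terms, and soft terms of rank at most $D$ are closed under subterms, substitution, truncation and $\to$. The 4S terms are closed under substitution. In a guarded term, reduction never decreases the least depth at which a free variable occurs.*

*Proof.* Substitution does not change the occurrences of a bound variable relative to its binder. Truncation only removes future occurrences of the remaining bound variables. Closure under subterms is immediate.

Consider a step with contractum $P\{Q/x\}$. In a guarded term, each copy of $Q$ is placed at least as deep as the original. This proves the last assertion and the preservation of guardedness.

For the other conditions, we need only examine a variable $y$ bound above the redex, and only its occurrences in $Q$. A linear step moves $Q$ to a single unboxed position of $P$, which changes nothing. So suppose that $Q$ is the content of a box argument.

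- If $y$ is bound by a linear abstraction, it does not occur in $Q$.
- If $y$ satisfies (S1), its occurrences in $Q$ are future, and their copies remain so.
- If $y$ satisfies (S2) and occurs in $Q$, then the argument is ${\downarrow}Q$ and this is the only box between $y$ and its binder. After the step, $y$ has one occurrence for each occurrence of $x$ in $P$, under the same boxes. So $y$ inherits the condition and the rank bound of $x$. ∎

**Lemma 2.**

*(a) If $M=_nM'$ are guarded, they have the same redex positions at depth at most $n$. Contracting the same such position in both preserves $=_n$. A step at depth greater than $n$ does not change $M|_n$.*

*(b) If $M\Rightarrow N$, then for every $n$ there is $N'$ with $M\to^*N'=_nN$.*

*Proof.* (a) The nodes that make up a redex pattern all have the same depth. The truncation $(P\{Q/x\})|_m$ is determined by $P|_m$ and $Q|_m$. If $x$ has no present occurrence in $P$, it is determined by $P|_m$ and $Q|_{m-1}$, or by $P|_0$ alone when $m=0$. This covers all three rules. The last sentence is clear.

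(b) We have $M\to^*M'\mathrel{\widehat\Rightarrow}N$, which settles $n=0$. For $n+1$, apply the induction hypothesis inside each of the finitely many outermost $\uparrow$-boxes of $M'$. ∎

Lemma 2 has three consequences.

- A term belongs to a class of Lemma 1 if all its truncations do. Hence the four classes closed under $\to$ are closed under $\Rightarrow$.
- If $M$ has no redex at depth at most $n$ and $M\Rightarrow N$, then $M=_nN$. In particular, a normal form reduces only to itself.
- Every reduction from a guarded $M$ has an **$n$-shadow**. This is a reduction from the finite term $M|_n$ that performs exactly the steps of depth at most $n$ and stays $=_n$ to the original reduction.

The next lemma generalises the postponement lemma of [1].

**Lemma 3.** *Let $R$ be a relation on guarded terms such that $\widehat R\subseteq R$, and such that $P\,R\,P'$ and $Q\,R\,Q'$ imply $P\{Q/x\}\,R\,P'\{Q'/x\}$. Then $\widehat R\cdot{\to_0}\subseteq{\to_0}\cdot\widehat R$.*

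*Proof.* Terms related by $\widehat R$ have the same depth-0 redex positions. Let $P\{Q/x\}$ and $P'\{Q'/x\}$ be corresponding contracta. Then $P\,\widehat R\,P'$. Moreover, either $Q\,\widehat R\,Q'$, or $Q\,R\,Q'$ and $x$ has no present occurrence in $P$. In both cases $Q\,R\,Q'$.

Induction on the depth-0 part of $P$ gives $P\{Q/x\}\,\widehat R\,P'\{Q'/x\}$. At a present occurrence of $x$, use $Q\,\widehat R\,Q'$. At an $\uparrow$-box, use the substitution hypothesis. ∎

**Lemma 4.** *If $M$ is finite and guarded and $M\to^*N$, then for every $k$ there is a reduction $M\to_0^*\to_1^*\cdots\to_k^*N'$ with $N'=_kN$.*

*Proof.* Apply Lemma 3 to $R={\to^*}$ on finite guarded terms. Every step of positive depth lies in $\widehat R$, which is reflexive and transitive. So $M\to_0^*M'\,\widehat R\,N$, which settles $k=0$. For larger $k$, apply the induction hypothesis in each outermost $\uparrow$-box of $M'$, and interleave these disjoint reductions in order of depth. ∎

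## 4. Proof of Theorem 1

All terms in this section are guarded. To prove $R\subseteq{\approx}$, it suffices to show $R\subseteq\Phi(R)$.

The proof in [1] uses confluence of $\to_0$, which fails here. With $I=\lambda z.z$, the term $(\lambda{\downarrow}x.{\uparrow}x)\,{\downarrow}(II)$ has the two $\to_0$-normal forms ${\uparrow}(II)$ and ${\uparrow}I$. We prove instead that $\to_0$ is Church–Rosser modulo $\widehat\approx$.

**Lemma 5.** *The relation $\approx$ is an equivalence containing $\widehat\approx$, $\to$ and $\Rightarrow$. If $P\approx P'$ and $Q\approx Q'$, then $P\{Q/x\}\approx P'\{Q'/x\}$.*

*Proof.* Since ${\approx}=\Phi({\approx})$, it is reflexive and transitive and contains $\to_0$ and $\widehat\approx$. Its converse is also a fixed point of $\Phi$, so it is symmetric. Induction on $k$ gives ${\to_k}\subseteq{\approx}$. For $R={\Rightarrow}\cup{\approx}$ we then have ${\Rightarrow}\subseteq{\approx}\cdot\widehat R\subseteq\Phi(R)$, so $R\subseteq{\approx}$.

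Let $R_1$ consist of all pairs $(P\{Q/x\},P'\{Q/x\})$ with $P\approx P'$. It is reflexive. Substitute $Q$ throughout a finite chain witnessing $P\,\Phi({\approx})\,P'$. Depth-0 steps remain depth-0 steps, and $\widehat\approx$-links become $\widehat{R_1}$-links. Hence $R_1\subseteq\Phi(R_1)$.

Let $R_2$ consist of all pairs $(P\{Q/x\},P\{Q'/x\})$ with $Q\approx Q'$. Taking $P=x$ shows that it contains $\approx$. There are finitely many present occurrences of $x$ in $P$. At each in turn, change $Q$ into $Q'$ along a chain witnessing $Q\,\Phi({\approx})\,Q'$. The intermediate terms are guarded, by closure under substitution. A single $\widehat{R_2}$-link then changes all future copies. Hence $R_2\subseteq\Phi(R_2)$.

So $R_1,R_2\subseteq{\approx}$, and transitivity finishes the proof. ∎

In particular, Lemma 3 applies to $\approx$. We now use parallel reduction in the style of Tait, Martin-Löf and Takahashi [11]. Let $\rhd$ be the least relation that is compatible with application, abstractions and $\downarrow$ and satisfies:

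- $x\rhd x$;
- ${\uparrow}Q\rhd{\uparrow}Q'$ if $Q\approx Q'$;
- $(\lambda x.P)Q\rhd P'\{Q'/x\}$ and $(\lambda{\downarrow}x.P){\downarrow}Q\rhd P'\{Q'/x\}$ if $P\rhd P'$ and $Q\rhd Q'$;
- $(\lambda{\uparrow}x.P){\uparrow}Q\rhd P'\{Q'/x\}$ if $P\rhd P'$ and $Q\approx Q'$.

**Step 1.** *We have ${\to_0}\cup{\widehat\approx}\subseteq{\rhd}$ and ${\rhd^*}\subseteq{\to_0^*}\cdot{\widehat\approx}\subseteq{\approx}$.*

The first inclusion follows from the rules and the reflexivity of $\rhd$. We prove ${\rhd}\subseteq{\to_0^*}\cdot{\widehat\approx}$ by induction on derivations. In a contraction rule, apply the induction hypothesis to the components, contract the resulting redex, and move this last step forward by Lemma 3. The other rules are immediate. Lemma 3 and the transitivity of $\widehat\approx$ extend the inclusion to $\rhd^*$.

It follows from Lemma 1 that if $P\rhd P'$ and $x$ has no present occurrence in $P$, then it has none in $P'$.

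**Step 2.** *Let $P\rhd P'$. Suppose either that $Q\rhd Q'$, or that $Q\approx Q'$ and $x$ has no present occurrence in $P$. Then $P\{Q/x\}\rhd P'\{Q'/x\}$.*

In both cases $Q\approx Q'$. Use induction on the derivation of $P\rhd P'$. The case $P=x$ arises only under the first alternative. Premises involving $\approx$ are preserved by Lemma 5. The contraction rules also use the identity
$$A\{B/y\}\{Q'/x\}=A\{Q'/x\}\{B\{Q'/x\}/y\}\qquad(y\text{ fresh}).$$

**Step 3.** *The relation $\rhd$ has the diamond property.*

Define $M^\bullet$ by recursion on the depth-0 part of $M$:
$$({\uparrow}Q)^\bullet={\uparrow}Q,\qquad((\lambda{\uparrow}x.P){\uparrow}Q)^\bullet=P^\bullet\{Q/x\},$$
$$((\lambda x.P)Q)^\bullet=((\lambda{\downarrow}x.P){\downarrow}Q)^\bullet=P^\bullet\{Q^\bullet/x\},$$
and homomorphically in all other cases. We show by induction on the derivation that $M\rhd N$ implies $N\rhd M^\bullet$.

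For an $\uparrow$-box, use the symmetry of $\approx$. If the derivation contracts a root redex, use the induction hypothesis, symmetry and Step 2. If $M$ is a redex that the derivation does not contract, then $N$ is a redex of the same kind, and the corresponding contraction rule applies. All other cases follow by compatibility.

**Step 4: the common reduct.** Let $M\approx N$. By Step 1, $M$ and $N$ are connected by a finite zigzag of $\rhd$-steps. By Step 3, they have a common $\rhd^*$-reduct. By Step 1 again, and because $\widehat\approx$ is an equivalence,
$$M\to_0^*C[{\uparrow}A_1,\dots,{\uparrow}A_r],\qquad N\to_0^*C[{\uparrow}B_1,\dots,{\uparrow}B_r],\qquad A_i\approx B_i,$$
where $C$ is a finite context without $\uparrow$-boxes. Choose such data for every pair in $\approx$, and define corecursively
$$J(M,N)=C[{\uparrow}J(A_1,B_1),\dots,{\uparrow}J(A_r,B_r)].$$
Each recursive call is under an $\uparrow$-box, so $J(M,N)$ is a term. The relation $R$ consisting of all pairs $(M,J(M,N))$ and $(N,J(M,N))$ satisfies $R\subseteq{\to^*}\cdot\widehat R$. Hence $M\Rightarrow J(M,N)$ and $N\Rightarrow J(M,N)$.

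Conversely, joinable terms are related by $\approx$, by Lemma 5. So are any two $\Rightarrow$-reducts of one term, which gives confluence. Reducts of linear terms are linear, so the common reduct stays in $\ell\Lambda_\infty$. ∎

## 5. One exponential per depth

Normalising one depth can take exponentially many steps in the height, and a single step can nearly double the height. Combining these two estimates would cost two exponentials per depth. We show that one suffices.

Fix $D\ge1$ and put $b=D+2$. Write $\lambda^\star x$ for any of the three abstractions. Define a weight on finite terms by
$$w(x)=1,\qquad w(MN)=w(M)+w(N)+1,\qquad w(\lambda^\star x.M)=w(M)+1,$$
$$w({\downarrow}M)=(D+1)\,w(M)+1,\qquad w({\uparrow}M)=\mathrm{ht}({\uparrow}M).$$
This is a variant of Lafont's weight [2, 1] that charges an $\uparrow$-box its height. It can increase under reduction. We obtain a decreasing quantity by suspending substitutions into $\uparrow$-boxes, using the idea of explicit substitutions at a distance [12].

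Let $|N|_k$ be the number of nodes of $N$ at depth $k$.

**Lemma 6.** *Let $M$ be finite and soft, of rank at most $D$. If $M\to_0^tN$, then $t+\mathrm{ht}(N)\le w(M)$ and $|N|_0\le w(M)$.*

*Proof.* Consider finite *expressions*
$$E::=x\mid EE\mid\lambda^\star x.E\mid{\downarrow}E\mid{\uparrow}A\mid E[x:=A],$$
where $A$ ranges over finite terms. An occurrence is *live* if it lies outside all the terms $A$. A *suspension* $E[x:=A]$ binds $x$ in $E$, and we require that $x$ have no live occurrence in $E$.

The *unfolding* $E^\circ$ carries out all suspensions: $(E[x:=A])^\circ=E^\circ\{A/x\}$. By the requirement and induction, the depth-0 part of $E^\circ$ is that of $E$ with the suspensions deleted. So live occurrences in $E$ correspond to present occurrences in $E^\circ$, under the same $\downarrow$-boxes.

Extend the weight by $w(E[x:=A])=w(E)+\mathrm{ht}(A)$. Since $\mathrm{ht}(B\{A/x\})\le\mathrm{ht}(B)+\mathrm{ht}(A)$, induction gives
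$$\mathrm{ht}(E^\circ)\le w(E),\qquad|E^\circ|_0\le w(E).\tag{1}$$
The term $M$ is itself an expression. By (1) and Lemma 1, it suffices to prove the following claim.

*If $E^\circ$ is soft of rank at most $D$ and $E^\circ\to_0N$, then $N=(E')^\circ$ for some $E'$ with $w(E')<w(E)$.*

The redex corresponds to an application in $E$. Suspensions may stand between this application and its abstraction or its argument box. Rename bound variables apart and move these suspensions just outside the application. This changes neither the unfolding nor the weight. The redex is now a subexpression of the form $(\lambda x.F)G$, $(\lambda{\downarrow}x.F){\downarrow}G$ or $(\lambda{\uparrow}x.F){\uparrow}A$.

Let $F_G$ be $F$ with the live occurrences of $x$ replaced by $G$. Its unfolding is $F^\circ$ with the present occurrences of $x$ replaced by $G^\circ$. Replace the redex as follows.

| Redex | Replacement | Weight of the replacement is at most |
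|---|---|---|
| $(\lambda x.F)\,G$ | $F_G$ | $w(F)+w(G)$ |
| $(\lambda{\downarrow}x.F)\,{\downarrow}G$, case (S1) | $F_G[x:=G^\circ]$ | $w(F)+D\,w(G)+\mathrm{ht}(G^\circ)$ |
| $(\lambda{\downarrow}x.F)\,{\downarrow}G$, case (S2) | $F_G$ | $w(F)+(D+1)\,w(G)$ |
| $(\lambda{\uparrow}x.F)\,{\uparrow}A$ | $F[x:=A]$ | $w(F)+\mathrm{ht}(A)$ |

In rows 1 and 3, $x$ has no future occurrence in $F^\circ$. Its one live occurrence lies under zero and one $\downarrow$-box respectively. In row 2, $x$ has at most $D$ live occurrences, all unboxed. In row 4 it has none, by guardedness.

In every row, therefore, the weight bound holds and the replacement unfolds to the contractum. No occurrence that was not live becomes live, so the requirement on suspensions is preserved. The enclosing suspensions only perform substitutions, which commute with contraction. Hence the whole expression unfolds to $N$.

Each bound in the table is strictly less than the weight of the redex. In row 2 this uses $\mathrm{ht}(G^\circ)\le w(G)$. Finally, the weight of an expression is strictly increasing in the weight of a subexpression. ∎

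**Lemma 7.** *Let $M,A$ be finite and soft, of rank at most $D$, and let $s$ occur in $M$ only at depth at least $k$. If $M\{A/s\}\to_k^tN$, then*
$$t+\mathrm{ht}(N)\le b^{\mathrm{ht}(M)}w(A)\qquad\text{and}\qquad|N|_k\le b^{\mathrm{ht}(M)}w(A).$$
*In particular, $M\to_k^tN$ implies $t+\mathrm{ht}(N)\le b^{\mathrm{ht}(M)}$.*

*Proof.* Put $h=\mathrm{ht}(M)$. For $k=0$, Lemma 6 reduces the claim to $w(M\{A/s\})\le b^hw(A)$, which we prove by induction on $M$. A variable is immediate. Applications, abstractions and $\downarrow$-boxes use $(b-1)b^{h-1}+1\le b^h$ and $b-1\ge2$. If $M$ is an $\uparrow$-box, the weight is at most $h+\mathrm{ht}(A)-1\le h\,w(A)$.

For $k>0$, use induction on $M$. The root is not $s$, and any other variable is trivial. All steps take place in the immediate subterms, of which there are at most two. There they have depth $k$, or $k-1$ if the root is an $\uparrow$-box. Adding the bounds for these subterms gives at most $2b^{h-1}w(A)+1\le b^hw(A)$.

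For the last assertion, take $A=s$ with $s$ fresh. ∎

**Proof of Theorem 2(a).** It suffices to consider a finite reduction. Let $L_k$ count its steps of depth at most $k$, with $L_{-1}=0$. Fix $k\le n$ and pass to the $k$-shadow. The steps of depth less than $k$ cut the steps of depth $k$ into at most $L_{k-1}+1$ blocks.

Consider a block of length $t$ starting at a term $N$. By Lemma 4,
$$M|_k\to_0^*\cdots\to_{k-1}^*M'\to_k^*N'=_kN.$$
Applying Lemma 7 at depths $0,\dots,k-1$ gives $\mathrm{ht}(M')\le h_k$. By Lemma 2, the block can be replayed from $N'$. So $M'$ has a depth-$k$ reduction of length at least $t$, and Lemma 7 gives $t\le h_{k+1}-1$.

Consequently $L_k+1\le(L_{k-1}+1)\,h_{k+1}$, and
$$L_n<h_1h_2\cdots h_{n+1}\le h_{n+1}^2.$$
The last inequality follows by induction from $h_j^2\le3^{h_j}\le h_{j+1}$. For finite $M$, we can choose $h_0$ and $D$ independently of $n$. Then $h_{n+1}^2\le h_{n+2}\le\mathrm{tow}(n+O(1))$ by (E2). ∎

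**Proof of Theorem 2(b).** By (a), we can normalise at depth 0. Continuing corecursively in the outermost $\uparrow$-boxes gives a normal form $N$ with $M\Rightarrow N$. It is unique by Theorem 1, since normal forms reduce only to themselves. ∎

If we always choose a depth-0 redex under the fewest boxes, this construction is the level-by-level reduction of [1]. So for soft terms, reaching a normal form by $\Rightarrow$ and reaching it level by level are equivalent.

Part (c) is proved in Section 8.

## 6. Theorem 3: the upper bound

The implication $1\Rightarrow2$ is trivial. We prove $2\Rightarrow3$. Let the soft program $P$, of rank at most $D$, define $f$.

Put $S_k=\mathrm{in}(u_ku_{k+1}\dots)$. Let $A_k$ be $S_k$ with its tail $S_{k+1}$ replaced by a fresh variable $s_{k+1}$. The term $A_k$ depends only on $u_k$. It has size $O(\ell_k)$, rank at most $\ell_k$, and no nested boxes. The variable $s_{k+1}$ occurs in it only at depth 1.

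**The algorithm.** Put $M_0=P$ and $s_0=s$. *Stage $k$* normalises $M_k\{A_k/s_k\}$ under $\to_k$ and calls the result $M_{k+1}$. By Lemmas 1 and 2 and induction:

- $s_k$ occurs in $M_k$ only at depth at least $k$;
- $M_k$ has no redex at depth less than $k$;
- $P\{S_0/s\}\to^*M_k\{S_k/s_k\}$.

The term $M_{n+1}\{S_{n+1}/s_{n+1}\}$ thus has no redex at depth at most $n$. By Theorem 1 it reduces to $\mathrm{out}(f(\alpha))$. It follows that $M_{n+1}=_n\mathrm{out}(f(\alpha))$. So $f(\alpha)_n$ can be read off after stage $n$, and only $u_0,\dots,u_n$ have been used.

**Sizes.** Put $m_k=\max_{j\le k}\ell_j$. During stage $k$ the rank is at most $D+m_k$. For this rank, both $b$ and $w(A_k)$ are at most $m_k^{O(1)}$. Define
$$H_0=\mathrm{ht}(P),\qquad H_{k+1}=m_k^{\,aH_k},$$
where $a$ is a sufficiently large integer independent of $\alpha$ and $k$. Lemma 7 and induction show that $\mathrm{ht}(M_k)\le H_k$ and that stage $k$ has at most $H_{k+1}$ steps. They also show that every term in stage $k$ has height at most $H_{k+1}$, and at most $H_{k+1}$ nodes at depth $k$.

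**Time.** To compute $f(\alpha)_n$, run the stages $k<n$ literally. Their terms have at most $2^{H_n}\le H_{n+1}$ nodes.

In stage $n$, truncate at depth $n$ at the start and after every step. This is correct by Lemma 2. The part at depth less than $n$ is that of $M_n$ throughout. A truncated term therefore has at most $2^{H_n}+2H_{n+1}$ nodes, counting the $\bot$-leaves.

One step takes time polynomial in the size of the term. So the total time is at most $H_{n+1}^{\,d}$ for a constant $d$.

Finally, take $c=2aH_0$. We claim that $H_{k+1}^2\le T_k^c$. For $k=0$ this is an equality. For $k\ge1$ we have $m_{k-1}\le H_k\le\ell_k^{H_k}$, so $m_k\le\ell_k^{H_k}$. By induction,
$$H_{k+1}^2\le\ell_k^{\,2aH_k^2}\le\ell_k^{\,cT^c_{k-1}}=T^c_k.$$
By (E1), the running time is at most $T_n^{cd}$. ∎

## 7. Theorem 3: the lower bound

We prove $3\Rightarrow1$. At depth $n$ the program holds two iterators of length $T_n^c$. One runs the machine. The other builds both iterators for depth $n+1$, inside $\uparrow$-boxes.

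Every term below is 4S, by inspection of its binders and closure under substitution. Write
$$\mathsf{case}\;X\;\{g_i\mapsto B_i\}=X\,{\downarrow}B_1\cdots{\downarrow}B_r,$$
where the $B_i$ are closed and omitted branches are $I=\lambda z.z$. For $X=g_i\langle X_1,\dots,X_m\rangle$, this reduces to $B_iX_1\cdots X_m$. Write $X^jZ$ for $X(X(\cdots(XZ)))$ with $j$ copies of $X$.

### 7.1 The machine

Simulate the given Turing machine, with polynomial overhead, by a deterministic machine with two binary stacks. Fix a fixed-length binary code for the input symbols and a separator $\#$.

The machine starts in state $q_{\rm in}$ with its second stack empty. Its first stack holds the code $v_n$ of $u_n\dots u_0$ for letter inputs, or of $u_n\#\cdots u_0\#$ for word inputs. For an output letter $a$, it halts in a state $q_a$ with both stacks empty. For an output word, it halts in a state $q_{\rm out}$ with that word on the first stack and the second stack empty.

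Since $|v_n|=O(T_n^c)$, (E1) lets us enlarge $c$ so that this machine halts within $T_n:=T^c_n$ steps.

Encode a configuration as $q\langle\overline v,\overline{v'}\rangle$, with the states as constructors. Put $\mathsf{step}=\lambda x.\,\mathsf{case}\;x\;\{q\mapsto B_q\}$, with the following branches.

- If $q$ is halting, $B_q=\lambda v.\lambda v'.\,q\langle v,v'\rangle$.
- If $q$ pushes $i$ on the first stack and goes to $q'$, then $B_q=\lambda v.\lambda v'.\,q'\langle i\langle v\rangle,v'\rangle$.
- If $q$ pops the first stack, going to $q^i$ on reading $i$ and to $q^e$ if the stack is empty, then
$$B_q=\lambda v.\lambda v'.\,\big(\mathsf{case}\;v\;\{i\mapsto\lambda t.\lambda t'.\,q^i\langle t,t'\rangle,\ \mathsf{nil}\mapsto\lambda t'.\,q^e\langle\mathsf{nil},t'\rangle\}\big)\,v'.$$

Instructions for the second stack are symmetric. Thus $\mathsf{step}$ performs one transition and fixes halting configurations.

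Put $\mathsf{init}=\lambda v.\,q_{\rm in}\langle v,\mathsf{nil}\rangle$ and $\mathsf{drop}=\lambda v.\,v\,{\downarrow}I\,{\downarrow}I\,{\downarrow}I$, so that $\mathsf{drop}\;\mathsf{nil}\to^*I$. Define $\mathsf{emit}=\lambda x.\,\mathsf{case}\;x\;\{\dots\}$ with the branches
$$q_a\mapsto\lambda v.\lambda v'.\lambda r.\;\mathsf{drop}\,v\,(\mathsf{drop}\,v'\;a\langle r\rangle)\qquad\text{for letter outputs},$$
$$q_{\rm out}\mapsto\lambda v.\lambda v'.\lambda r.\;\mathsf{drop}\,v'\,(\lambda z.\,z\,v\,r)\qquad\text{for word outputs}.$$
If $C_n$ is the final configuration on input $v_n$, then $\mathsf{emit}\;C_n\;{\uparrow}X$ reduces to the output cell with entry $f(\alpha)_n$ and tail $X$.

### 7.2 Reading the input

For an input symbol or separator $a$ with code $i_1\dots i_m$, let $\mathsf{cons}_a=\lambda v.\,i_1\langle\cdots i_m\langle v\rangle\cdots\rangle$.

For letter inputs, set
$$\mathsf{tl}=\lambda s.\,\mathsf{case}\;s\;\{a\mapsto I\},\qquad\mathsf{push}=\lambda s.\,\mathsf{case}\;s\;\{a\mapsto\lambda{\uparrow}t.\,\mathsf{cons}_a\},$$
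$$\rho_S(X)=\lambda z.\,X(Xz).$$

For word inputs, set
$$\mathsf{hd}=\lambda s.\,s\,(\lambda{\downarrow}u.\lambda{\uparrow}t.\,u),\qquad\mathsf{tl}=\lambda s.\,s\,(\lambda{\downarrow}u.\,I),$$
$$\mathsf{push}=\lambda s.\lambda v.\;\mathsf{hd}\,s\;{\downarrow}\mathsf{cons}_0\;{\downarrow}\mathsf{cons}_1\;(\mathsf{cons}_\#\,v),$$
$$\rho_S(X)=\lambda z.\;\mathsf{hd}\,S\;{\downarrow}X\;{\downarrow}X\;(X(Xz)).$$

Here $\rho_S(X)$ is an abbreviation, and $\rho_S^j$ denotes its $j$-fold nesting. In both cases, with $v_{-1}$ empty,
$$\mathsf{tl}\,S_n\to^*{\uparrow}S_{n+1},\qquad\mathsf{push}\,S_n\,\overline{v_{n-1}}\to^*\overline{v_n},\qquad\rho_{S_n}(X)\,Z\to^*X^{\ell_n}Z.$$
Induction on $j$ gives
$$\rho_{S_n}^j(X)\,Z\to^*X^{\ell_n^{\,j}}Z.\tag{2}$$

### 7.3 Building the next iterator

Put
$$G(S)=\big(\lambda{\uparrow}t.\lambda{\uparrow}x.\,{\uparrow}\rho_t^{\,c}(x)\big)\,(\mathsf{tl}\,S).$$
The variables $t$ and $x$ may occur many times and under many $\downarrow$-boxes. This is allowed because all their occurrences are future. We have
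$$G(S_n)\,{\uparrow}X\to^*{\uparrow}\rho^{\,c}_{S_{n+1}}(X).\tag{3}$$
Define
$$E_n=\rho_{S_n}^{\,cT_{n-1}}(\mathsf{step}),\qquad F_n=\rho_{S_n}^{\,cT_{n-1}}(G(S_n)).$$
By (2), these iterate $\mathsf{step}$ and $G(S_n)$, respectively, exactly $\ell_n^{cT_{n-1}}=T_n$ times. By (3), it follows that $F_n\,{\uparrow}X\to^*{\uparrow}\rho^{\,cT_n}_{S_{n+1}}(X)$. Hence
$$E_n\,(\mathsf{init}\;\overline{v_n})\to^*C_n,\qquad F_n\,{\uparrow}\mathsf{step}\to^*{\uparrow}E_{n+1},\qquad F_n\,{\uparrow}G(S_{n+1})\to^*{\uparrow}F_{n+1}.\tag{4}$$

### 7.4 The program

Let $B$ be the following term, with free variables $r,s,p,e,g$:
$$\Big(\lambda{\uparrow}t.\ \mathsf{emit}\ \big(e\,(\mathsf{init}\,(\mathsf{push}\,s\,p))\big)\ \big(r\ {\uparrow}t\ {\uparrow}(\mathsf{push}\,s\,p)\ (g\,{\uparrow}\mathsf{step})\ (g\,{\uparrow}G(t))\big)\Big)\,(\mathsf{tl}\,s).$$
All occurrences of $t$ are future. Set
$$W=\lambda{\uparrow}y.\lambda{\uparrow}s.\lambda{\uparrow}p.\lambda{\uparrow}e.\lambda{\uparrow}g.\ {\uparrow}\big(B\{(y\,{\uparrow}y)/r\}\big),\qquad\mathsf{next}=W\,{\uparrow}W.$$
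The outer box guards all five variables. Write $B(S,U,E,F)$ for $B$ with $\mathsf{next},S,U,E,F$ substituted for $r,s,p,e,g$. Then
$$\mathsf{next}\;{\uparrow}S\;{\uparrow}U\;{\uparrow}E\;{\uparrow}F\to^*{\uparrow}B(S,U,E,F).\tag{5}$$
The program is the finite 4S term
$$P=B\big(s,\ \mathsf{nil},\ \rho_s^{\,c}(\mathsf{step}),\ \rho_s^{\,c}(G(s))\big).$$

To verify it, put $U_0=\mathsf{nil}$ and $U_{n+1}=\mathsf{push}\,S_n\,U_n$, so that $U_{n+1}\to^*\overline{v_n}$. Let $X_n=B(S_n,U_n,E_n,F_n)$. Then $X_0=P\{S_0/s\}$. By (4) and (5),
$$\begin{aligned}X_n&\to^*\mathsf{emit}\,\big(E_n(\mathsf{init}\,U_{n+1})\big)\,\big(\mathsf{next}\;{\uparrow}S_{n+1}\;{\uparrow}U_{n+1}\;(F_n{\uparrow}\mathsf{step})\;(F_n{\uparrow}G(S_{n+1}))\big)\\&\to^*\mathsf{emit}\;C_n\;{\uparrow}X_{n+1}.\end{aligned}$$
This reduces to the output cell with entry $f(\alpha)_n$ and tail $X_{n+1}$. By coinduction, $X_0\Rightarrow\mathrm{out}(f(\alpha))$. Theorem 3 is proved. ∎

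## 8. The corollary and optimality

**Proof of the Corollary.** In [1], a finite term $M$ represents $f$ if $M\,\mathrm{in}(\alpha)$ reduces level by level to $\mathrm{out}(f(\alpha))$. Where $f$ is undefined, the term must have no normal form. By Theorem 2(b) this cannot happen for a 4S term. By the remark after that proof, we may also replace level-by-level reduction by $\Rightarrow$.

If $M$ represents $f$, then the program $Ms$ defines $f$. Conversely, let $P$ be the program of Section 7, whose only free variable is $s$. Then
$$M=\lambda x.\;\mathsf{case}\;x\;\big\{a\mapsto\lambda{\uparrow}t.\,P\{a\langle{\uparrow}t\rangle/s\}\big\}$$
is a closed finite 4S term, and $M\,\mathrm{in}(\alpha)\to^*P\{\mathrm{in}(\alpha)/s\}$.

It remains to compare the time bounds. For letter inputs, $T_0^c=2^c$ and $T_n^c=2^{cT^c_{n-1}}$. So $T_n^c\le\mathrm{tow}(n+O(1))$ by (E2), while $T_n^c\ge\mathrm{tow}(n+d)$ as soon as $2^c\ge\mathrm{tow}(d)$. Theorem 3 now gives the result. ∎

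**Proof of Theorem 2(c).** Take the input alphabet $\{a\}$. Let $\beta$ be the word stream whose $n$-th entry consists of $\mathrm{tow}(n+d+2)$ zeros. By Theorem 3, some 4S program $P$ maps $a^\omega$ to $\beta$.

Let $V=\lambda{\uparrow}y.\,a\langle{\uparrow}(y\,{\uparrow}y)\rangle$ and $Z=V\,{\uparrow}V$. Then $Z\to a\langle{\uparrow}Z\rangle$, so $Z\Rightarrow\mathrm{in}(a^\omega)$. By Lemma 5, the finite 4S term $M=P\{Z/s\}$ satisfies $M\approx\mathrm{out}(\beta)$.

Suppose $M\to^*N$ with $t$ steps at depth at most $n$, and that $N$ has no redex at those depths. By Theorem 1, $N\Rightarrow\mathrm{out}(\beta)$, and hence $N=_n\mathrm{out}(\beta)$. The $n$-shadow of the reduction therefore reaches, in $t$ steps, a term of height at least $\mathrm{tow}(n+d+2)$.

One step at most doubles the height, so $2^t\,\mathrm{ht}(M)\ge\mathrm{tow}(n+d+2)$. For large $n$ this gives
$$t\ge\mathrm{tow}(n+d+1)-\log_2\mathrm{ht}(M)\ge\mathrm{tow}(n+d).\qquad∎$$

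**Scope.** Theorem 3 and the Corollary concern functions from streams to streams. We do not treat the encoding of finite strings by nested $\downarrow$-boxes, which also appears in [1].

## References

1. U. Dal Lago. Infinitary lambda calculi from a linear perspective. *LICS 2016*, 447–456. Section numbers refer to the long version, arXiv:1604.08248.
2. Y. Lafont. Soft linear logic and polynomial time. *Theoretical Computer Science* 318, 2004.
3. J. R. Kennaway, J. W. Klop, M. R. Sleep, F.-J. de Vries. Infinitary lambda calculus. *Theoretical Computer Science* 175, 1997.
4. J. Ketema, J. G. Simonsen. Infinitary combinatory reduction systems: confluence. arXiv:0910.4081.
5. Ł. Czajka. A new coinductive confluence proof for infinitary lambda calculus. arXiv:1808.05481.
6. H. Nakano. A modality for recursion. *LICS 2000*.
7. R. Clouston, A. Bizjak, H. B. Grathwohl, L. Birkedal. The guarded lambda-calculus: programming and reasoning with guarded recursion for coinductive types. arXiv:1606.09455.
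8. R. Cerda, U. Dal Lago. Staying productive under the palm trees: on graded coeffect typing in the tropical semiring. arXiv:2608.02596, 2026.
9. S. Berardi, U. de' Liguoro, D. Kimura, D. Osorio-Valencia. An infinitary lambda calculus with global trace condition (extended abstract). arXiv:2606.23573, 2026.
10. J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky, A. Silva. Coinductive foundations of infinitary rewriting and infinitary equational logic. arXiv:1706.00677.
11. M. Takahashi. Parallel reductions in λ-calculus. *Information and Computation* 118, 1995.
12. B. Accattoli, D. Kesner. The structural λ-calculus. *CSL 2010*.
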